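\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\dbl}{\widetilde{\lambda}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\newcommand{\cnt}[1]{\langle #1\rangle}
\newcommand{\ccnt}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Squaring the Stembridge coefficients}
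\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_{\la\mu}$ be the coefficient of the Schur function $s_\mu$ in the Schur $P$-function $P_\la$, and let $\dbl$ be the double of $\la$. Nguyen (2022) proved that $g_{\la\mu}$ is at most the Littlewood--Richardson coefficient $c^{\dbl}_{\mu\mu'}$, and conjectured that so is $g_{\la\mu}^2$. We prove the conjectured inequality for all shapes up to a binomial factor, which is bounded in terms of the number of parts of $\la$. We prove it exactly for two large families. These include all $\la$ with at most two parts, and almost all nonzero coefficients for any fixed number of parts. The conjecture remains open in general. As an application, we show that doubled shapes attain the exponential growth rate of the largest Littlewood--Richardson coefficient.
\end{abstract}

\maketitle

\section{Introduction}

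An object with a mirror symmetry is determined by one of its halves. If any two halves could be glued together, then the number of all objects would be at least the square of the number of symmetric ones. Usually the halves fail to match along the mirror, and the loss depends on how many ways there are to meet it.

In this paper we study an inequality of this kind between shifted and ordinary Littlewood--Richardson coefficients. We show that the objects can be cut so that they meet the mirror in very few ways, no matter how long the rows and columns of the shapes are.

\subsection*{The results}
For a strict partition $\la$, the \emph{Stembridge coefficients} $g_{\la\mu}$ are defined by
\[
P_\la \,=\, \sum_\mu g_{\la\mu}\, s_\mu .
\]
They are nonnegative integers, and are special cases of the shifted Littlewood--Richardson (LR) coefficients \cite{Ste}. The \emph{double} of $\la=(\la_1>\dots>\la_\ell>0)$ is the partition
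\[
\dbl \,=\, (\la_1,\dots,\la_\ell \,|\, \la_1-1,\dots,\la_\ell-1)
\]
in Frobenius notation. Motivated by the work of Belkale, Kumar and Ressayre \cite{BKR}, Nguyen proved that $g_{\la\mu}\le c^{\dbl}_{\mu\mu'}$, where $\mu'$ is the conjugate of $\mu$ \cite[Thm~5.7]{Ngu}. To our knowledge, this is the best general bound in the literature. He proposed the following strengthening, and checked it for $|\la|\le 11$.

\begin{conjecture}[{\cite[Conj.~5.8]{Ngu}}]\label{conj}
For every strict partition $\la$ and every partition $\mu$, we have:
\begin{equation}\label{e:conj}
g_{\la\mu}^2 \,\le\, c^{\dbl}_{\mu\mu'}\,.
\end{equation}
\end{conjecture}

Throughout the paper, $N=|\la|=|\mu|\ge 1$, $\ell$ is the number of parts of $\la$, and $r$ is the \emph{rank} of $\mu$, i.e., the side of its Durfee square. As we will see, $g_{\la\mu}=0$ unless $r\le\ell\le 2r$.

We do not prove Conjecture~\ref{conj} in full. Our first result establishes it for all shapes up to an explicit factor.

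\begin{theorem}\label{t:general}
Let $r\le \ell\le 2r$. Then:
\begin{equation}\label{e:general}
g_{\la\mu}^2 \,\le\, \binom{r}{\ell-r}\, c^{\dbl}_{\mu\mu'}\,.
\end{equation}
For $\ell=2r-1$, the binomial coefficient can be replaced by $2r/(r+1)<2$.
\end{theorem}

The factor in \eqref{e:general} is less than $2^r\le\min\{2^\ell,2^{\sqrt N}\}$, while $g_{\la\mu}$ can be as large as $2^{N/2-O(\sqrt N)}$. Our second result removes the factor for two families of shapes.

\begin{theorem}\label{t:exact}
Inequality \eqref{e:conj} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell=r$, or more generally, each of the numbers $1,2,\dots,2(\ell-r)$ is a part of $\la$;
\item[(b)] $\mu$ does not contain the staircase $(\ell+1,\ell,\dots,1)$.
\end{enumerate}
\end{theorem}

Case (b) applies when $\ell=2r$, and also when $\mu$ has at most $\ell$ rows or at most $\ell$ columns. In particular, the conjecture is true for $\ell\le 2$. For $\ell=3$, it is true up to a factor of $4/3$. For every fixed $\ell$, the exceptions can only be rare:

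\begin{corollary}\label{c:almost}
Fix $\ell\ge 3$. Among the pairs $(\la,\mu)$ of size $N$ such that $\la$ has $\ell$ parts and $g_{\la\mu}>0$, the proportion that satisfy \eqref{e:conj} is $1-O(N^{-2})$.
\end{corollary}

Stanley showed that the largest LR coefficient $c^\nu_{\mu\kappa}$ with $|\nu|=2N$ is $2^{N-O(\sqrt N)}$, see \cite{PPY}. Theorem~\ref{t:general} implies that this rate is already attained on the very special triples in \eqref{e:conj}. Nguyen's bound gives only half of the exponent.

\begin{corollary}\label{c:largest}
The maximum of $c^{\dbl}_{\mu\mu'}$ over all pairs $(\la,\mu)$ of size $N$ is $2^{N-O(\sqrt N)}$.
\end{corollary}

\subsection*{Geometric interpretation}
The number $c^{\dbl}_{\mu\mu'}$ counts the solutions of a Schubert problem in a Grassmannian, and $g_{\la\mu}$ counts the solutions of a Schubert problem in a Lagrangian Grassmannian. We cut every Schubert condition along the main diagonal of its shape. A solution of the second problem then becomes a triple of subspaces, and solutions of the first are built from pairs of such triples. The two triples in a pair interact only through a bilinear form. Degenerating this form leads to the following refinement of Theorem~\ref{t:general}.

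For $d$-subsets $K=\{k_1<\dots<k_d\}$ and $J=\{j_1<\dots<j_d\}$ of $\{1,\dots,r\}$, write $J\preccurlyeq K$ if $k_i-j_i\in\{0,1\}$ for all $i$.

\begin{theorem}\label{t:split}
Let $r\le\ell\le 2r$. There are nonnegative integers $g_K=g_K(\la,\mu)$, indexed by the $(\ell-r)$-subsets $K\subseteq\{1,\dots,r\}$, such that
\[
g_{\la\mu}\,=\,\sum_K g_K \qquad\text{and}\qquad c^{\dbl}_{\mu\mu'}\,\ge\,\sum_{J\preccurlyeq K} g_J\, g_K\,.
\]
\end{theorem}

The integers $g_K$ are explicit intersection numbers, defined in \eqref{e:gK}.

\subsection*{Paper structure}
Section~\ref{s:back} collects the facts about symmetric functions and Schubert cells that we use. The three theorems are proved in Section~\ref{s:main}, starting with Theorem~\ref{t:exact}(b), which needs no geometry. The two corollaries are derived in Section~\ref{s:asy}. In Section~\ref{s:fin}, we discuss related work and explain why our method stops short of the full conjecture.

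\section{Partitions, symmetric functions and Schubert cells}\label{s:back}

\subsection{Basic notation}
Let $[n]=\{1,\dots,n\}$ and $\de_k=(k-1,\dots,1,0)$. In \emph{Frobenius notation}, we write $\mu=(a\,|\,b)$, where $a_i=\mu_i-i$ and $b_i=\mu'_i-i$ for $i\in[r]$. We identify a strictly decreasing sequence with the set of its entries. Expressions such as $n-a$ and $\la+1$ are understood entrywise, so $\dbl=(\la\,|\,\la-1)$. All vector spaces are complex.

\subsection{Symmetric functions}
We use three classical identities, see \cite[\S\S I.3, I.4, III.8]{Mac}. The first two are
\begin{equation}\label{e:stair}
s_{\de_k}(x_1,\dots,x_k)=\prod_{i<j}(x_i+x_j),\qquad
P_\la(x_1,\dots,x_\ell)=(s_{\de_\ell}\, s_{\la-\de_\ell})(x_1,\dots,x_\ell).
\end{equation}
In fewer than $\ell$ variables, $P_\la$ vanishes. Let $R(x,y)=\prod_{i,j}(x_i+y_j)$. If $x$ and $y$ have $k$ variables each, the \emph{dual Cauchy identity} states that
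\begin{equation}\label{e:cauchy}
R(x,y)\,=\,\sum_{\kappa\subseteq (k^k)} s_\kappa(x)\, s_{\kappa^*}(y),
\end{equation}
where $\kappa^*$ is the conjugate of the complement of $\kappa$ in $(k^k)$. The term with $\kappa=\de_k$ is $s_{\de_k}(x)\,s_{\de_k}(y)\,y_1\cdots y_k$.

For a symmetric function $f$, define $f(x\,|\,y)$ by the substitution $p_k\mapsto p_k(x)+(-1)^{k-1}p_k(y)$ in the power sums. Since $P_\la$ is a polynomial in the odd power sums, we have $P_\la(x\,|\,y)=P_\la(x,y)$. We also have
\begin{equation}\label{e:coprod}
s_\nu(x,u\,|\,y,v)\,=\,\sum_{\mu,\kappa}c^\nu_{\mu\kappa}\, s_\mu(x\,|\,y)\,s_\kappa(u\,|\,v).
\end{equation}

\begin{theorem}[{Berele and Regev \cite[\S6]{BR}}]\label{t:BR}
Let $x$ and $y$ have $p$ and $q$ variables. The polynomials $s_\mu(x\,|\,y)$ with $\mu_{p+1}\le q$ are linearly independent, and the others are zero. If $\mu_{p+1}\le q$ and $\mu\supseteq(q^p)$, then
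\[
s_\mu(x\,|\,y)\,=\,R(x,y)\,s_\sigma(x)\,s_\tau(y),
\]
where $\sigma=(\mu_1-q,\dots,\mu_p-q)$ and $\tau=(\mu'_1-p,\dots,\mu'_q-p)$.
\end{theorem}

Note that every pair of partitions $\sigma,\tau$ with at most $p$ and $q$ parts arises in this way.

\subsection{Schubert cells}\label{ss:cells}
Let $F$ be a complete flag, with $\dim F_j=j$. The \emph{jump set} of a subspace $A$ is $\{j: A\cap F_j\ne A\cap F_{j-1}\}$. The subspaces with jump set $S$ form a \emph{Schubert cell} of dimension $\sum_{j\in S}j-\binom{|S|+1}{2}$.

Let $\VV$ be a symplectic space of dimension $2n$. Define the flag $F^\perp$ by $F^\perp_j=(F_{2n-j})^\perp$, and call $F$ \emph{isotropic} if $F^\perp=F$. An $n$-dimensional subspace $V\subset\VV$ has \emph{type} $\mu$ if its jump set is $\{n+i-\mu_i: i\in[n]\}$. It has \emph{cotype} $\nu$ if its type is the complement of $\nu$ in $(n^n)$. If $V$ has type $\mu$ with respect to $F$, then $V^\perp$ has type $\mu'$ with respect to $F^\perp$. Splitting the jump sets at $n$ gives the following:
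\begin{enumerate}
\item[(i)] $V$ has type $(a\,|\,b)$ if and only if $V\cap F_n$ and $V^\perp\cap F_n^\perp$ have jump sets $n-a$ and $n-b$. If these two intersections merely contain subspaces with such jump sets, then the type of $V$ contains $(a\,|\,b)$.
\item[(ii)] $V$ has cotype $(a\,|\,b)$ if and only if the images of $V$ in $\VV/F_n$ and of $V^\perp$ in $\VV/F_n^\perp$ have jump sets $a+1$ and $b+1$.
\end{enumerate}

Schubert classes of the Grassmannian multiply like Schur functions \cite[\S14.7]{Ful}. By a theorem of Pragacz \cite{Pra1,Pra2}, the class indexed by $\mu$ restricts to $\sum_\la g_{\la\mu}\sigma_\la$ on the Lagrangian Grassmannian, where $\sigma_\la$ denotes the Lagrangian Schubert class. Kleiman's transversality theorem \cite{Kle} turns these facts into counts.

\begin{theorem}\label{t:count}
Let $n>N$.
\begin{enumerate}
\item For three general flags in $\VV$, exactly $c^{\dbl}_{\mu\mu'}$ subspaces have type containing $\mu$, type containing $\mu'$, and cotype $\dbl$, respectively. Their first two types are equal to $\mu$ and $\mu'$.
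\item For an isotropic flag $G$ and a general flag $F$, exactly $g_{\la\mu}$ Lagrangian subspaces have type containing $\mu$ with respect to $F$ and cotype $(\la-1\,|\,\la-1)$ with respect to $G$. Their type is equal to $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Limits}\label{ss:limits}
Let $Z$ be a locally closed subset of pure dimension in a product of Grassmannians. Consider a product of Schubert cells of complementary dimension, defined by general flags. By \cite{Kle}, it meets $Z$ in finitely many points, all of which lie in any prescribed dense open subset of $Z$. Their number is the intersection number of the closures. It thus depends linearly on the homology class of $\overline Z$, and is nonnegative on effective cycles. A subset of smaller dimension is not met at all.

Now let $Z_t$, $t\in\CC^*$, be the translates of $Z$ by a one-parameter subgroup. Their \emph{limit} is the scheme-theoretic fiber over $t=0$ of the closure of $\bigcup_t Z_t\times\{t\}$. Its points are the limits of points of $Z_t$ as $t\to 0$. Since the closure is flat over $\CC$, the limit has pure dimension $\dim Z$ and has the same homology class as $\overline Z$, see \cite[\S\S1.6, 10.1]{Ful}.

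\section{Main results}\label{s:main}

\subsection{Proof of Theorem~\ref{t:exact}(b)}\label{ss:b}
By assumption, there are $p,q\ge0$ with $p+q=\ell$ and $\mu_{p+1}\le q$. Let $x$ and $v$ have $p$ variables each, and let $y$ and $u$ have $q$ variables each. By \eqref{e:stair},
\[
P_\la(x\,|\,y)=R(x,y)\,\Phi(x,y),\quad\text{where}\quad \Phi(x,y):=s_{\de_p}(x)\,s_{\de_q}(y)\,s_{\la-\de_\ell}(x,y).
\]
Expand $\Phi$ in products of Schur polynomials and apply Theorem~\ref{t:BR}. If $\mu\not\supseteq(q^p)$, we get $g_{\la\mu}=0$, and there is nothing to prove. Otherwise,
\begin{equation}\label{e:long}
g_{\la\mu}\,=\,[s_\sigma(x)\,s_\tau(y)]\ \Phi(x,y).
\end{equation}

Next, apply Theorem~\ref{t:BR} to $\dbl$, with $\ell$ variables on each side:
\[
s_{\dbl}(x,u\,|\,y,v)=R(x,y)\,R(u,v)\,\Psi,\quad\text{where}\quad
\Psi:=R(x,v)\,R(u,y)\,s_{\la-\de_\ell}(x,u)\,s_{\la-1-\de_\ell}(v,y).
\]
Since $s_{\mu'}(u\,|\,v)=R(u,v)\,s_\tau(u)\,s_\sigma(v)$, equation \eqref{e:coprod} gives
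\[
c^{\dbl}_{\mu\mu'}\,=\,[s_\sigma(x)\,s_\tau(u)\,s_\sigma(v)\,s_\tau(y)]\ \Psi .
\]
Expand $R(x,v)$ and $R(u,y)$ by \eqref{e:cauchy}. Each resulting term of $\Psi$ is Schur positive in the four alphabets. The term indexed by the staircases $\de_p$ and $\de_q$ is $\Phi(x,u)\,\Phi(v,y)$. By \eqref{e:long}, it contributes $g_{\la\mu}^2$. \qed

\smallskip

Note also that $P_\la(x\,|\,y)=0$ when $p=q=r$ and $\ell>2r$. Hence $g_{\la\mu}=0$ for $\ell>2r$, by Theorem~\ref{t:BR}.

\subsection{Triples of subspaces}\label{ss:triples}
Fix an even integer $n>2N+2$, and let $W$ be a space of dimension $n$ with a symplectic form $\om$. Give $\VV=W\oplus W$ the form $\om\oplus(-\om)$. The two summands $W_1$ and $W_2$ are orthogonal complements of each other. The kernel $E$ of the map
\[
\pi:\VV\to W,\qquad \pi(v_1,v_2)=v_1+v_2,
\]
is Lagrangian.

A flag $F$ with middle space $W_1$ or $W_2$ amounts to two flags in $W$, namely the lower halves of $F$ and $F^\perp$. A flag $G$ with middle space $E$ also amounts to two flags in $W$, namely the images under $\pi$ of the upper halves of $G$ and $G^\perp$. These two coincide exactly when $G$ is isotropic.

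Three pairwise complementary subspaces of $\VV$ can be moved to $(W_1,W_2,E)$ by $\GL(\VV)$. Therefore, Theorem~\ref{t:count}(1) holds for the flags built from six general flags in $W$. Similarly, take a general flag $F$ and an isotropic flag $G$. As $n$ is even, $F_n$ is nondegenerate, and $G_n$ is the graph of an anti-isometry $F_n\to F_n^\perp$. Thus the symplectic group moves $(F_n,G_n)$ to $(W_1,E)$, and Theorem~\ref{t:count}(2) holds for the flags built from three general flags in $W$.

Let $\mu=(a\,|\,b)$, and let $V$ be one of the $g_{\la\mu}$ Lagrangian subspaces in Theorem~\ref{t:count}(2). By \S\ref{ss:cells}, the subspaces
\begin{equation}\label{e:triple}
A_1=V\cap W_1,\qquad A_2=V\cap W_2,\qquad L=\pi(V)
\end{equation}
of $W$ have jump sets $n-a$, $n-b$ and $\la$. Both $A_1$ and $A_2$ are isotropic and lie in $L$. In particular, $g_{\la\mu}=0$ for $\ell<r$. From now on we assume that $r\le\ell\le2r$, and put
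\[
d=\ell-r,\qquad e=2r-\ell,\qquad m=2\binom r2-\binom e2 .
\]

Let $\cP\subseteq\Gr(r,W)\times\Gr(r,W)\times\Gr(\ell,W)$ be the variety of triples $T=(A_1,A_2,L)$ with $A_1,A_2\subseteq L$. It has dimension $\ell(n-\ell)+2rd$. For $0\le j\le d$, let $\cP_j\subseteq\cP$ be the locus where $\dim A_1\cap A_2=e+j$. This is a $\GL(W)$-orbit of codimension $j(e+j)$. The open orbit $\cP_0$ consists of the triples with $L=A_1+A_2$. For a nondegenerate bilinear form $\vp$ on $W$, define
\begin{align*}
\cZ_\om&=\{T\in\cP_0:\ \om(A_1,A_1)=\om(A_2,A_2)=0\},\\
\cX_\vp&=\{(T,T')\in\cP_0\times\cP_0:\ \vp(A_1,A_1')=\vp(A_2,A_2')=0\}.
\end{align*}

\begin{lemma}\label{l:dim}
The triples in $\cP_j$ with $A_1$ and $A_2$ isotropic form a set of pure codimension $m+\binom{j+1}2$ in $\cP$. The set $\cX_\vp$ has pure codimension $2m+\ell$ in $\cP\times\cP$. The homology class of its closure does not depend on $\vp$.
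\end{lemma}

\begin{proof}
For $T\in\cP_j$, the space $\wedge^2A_1+\wedge^2A_2$ has dimension $2\binom r2-\binom{e+j}2$. The skew forms that vanish on it thus form a vector bundle over $\cP_j$. Since $\GL(W)$ acts transitively on nondegenerate skew forms, the projection of this bundle to the space of forms has fibers of the expected pure dimension over all of them. Now observe that
\[
j(e+j)+2\tbinom r2-\tbinom{e+j}2\,=\,m+\tbinom{j+1}2 .
\]
The same argument applies to $\cX_\vp$. Here $A_1\otimes A_1'+A_2\otimes A_2'$ has dimension $2r^2-e^2=2m+\ell$, and the connected group $\GL(W)\times\GL(W)$ acts transitively on nondegenerate bilinear forms.
\end{proof}

For $Z\subseteq\cP$ of pure codimension $m$, let $\cnt Z$ be the number of triples in $Z$ with jump sets $(n-a,\,n-b,\,\la)$ with respect to three general flags. Since $|\la|=|a|+|b|+r$, the dimensions are complementary, as required in \S\ref{ss:limits}. For $Z'$ of pure codimension $m+\ell$, define $\cnt{Z'}^+$ in the same way, with $\la$ replaced by $\la+1$. For $X\subseteq\cP\times\cP$ of pure codimension $2m+\ell$, define $\ccnt X$ by imposing these two sets of conditions on the two factors. Thus, $\ccnt{Z\times Z'}=\cnt Z\,\cnt{Z'}^+$.

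\begin{proposition}\label{p:reduce}
We have $g_{\la\mu}=\cnt{\cZ_\om}$ and $c^{\dbl}_{\mu\mu'}\ge\ccnt{\cX_\om}$.
\end{proposition}

\begin{proof}
For $(T,T')\in\cX_\om$, let
\[
V(T,T')\,:=\,(A_1\oplus A_2)\,+\,\{(v,-v):\ v\in (L')^\perp\}\ \subseteq\ \VV .
\]
The space $A_1\cap A_2$ is orthogonal to $A_1'+A_2'=L'$. Therefore, the two summands meet in dimension $e$, and $\dim V(T,T')=2r+(n-\ell)-e=n$. Clearly, $\pi V(T,T')=L$. The pair $(T',T)$ also lies in $\cX_\om$, and $V(T',T)$ is orthogonal to $V(T,T')$. Hence $V(T',T)=V(T,T')^\perp$.

Suppose that $(T,T')$ is counted by $\ccnt{\cX_\om}$, and let $V=V(T',T)$. Build three flags in $\VV$ from the six flags in $W$. The first has middle space $W_1$, and uses the flags assigned to $A_1'$ and $A_2$. The second has middle space $W_2$, and uses those assigned to $A_2'$ and $A_1$. The third has middle space $E$, and uses those assigned to $L'$ and $L$. By (i) and (ii) in \S\ref{ss:cells}, the space $V$ has type containing $\mu$, type containing $\mu'$, and cotype $\dbl$, respectively. By Theorem~\ref{t:count}(1), the first two types are exactly $\mu$ and $\mu'$. Thus $V\cap W_i=A_i'$ and $V^\perp\cap W_i=A_i$, so $V$ determines $(T,T')$. This proves the inequality.

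In the same way, $T\mapsto V(T,T)$ is an injection from the triples counted by $\cnt{\cZ_\om}$ to the Lagrangian subspaces in Theorem~\ref{t:count}(2). Conversely, let $V$ be such a subspace, and let $T$ be given by \eqref{e:triple}. By Lemma~\ref{l:dim}, the isotropic triples in $\cP_j$ with $j>0$ have codimension greater than $m$, so general Schubert cells miss them. Hence $T\in\cZ_\om$. Since $V=V^\perp$, it contains $(v,-v)$ for all $v\in L^\perp$. We conclude that $V=V(T,T)$.
\end{proof}

\subsection{Degenerating the symplectic form}\label{ss:sympl}
Fix a basis $w_1,\dots,w_n$ of $W$, with coordinates $z_1,\dots,z_n$. The \emph{order} of a nonzero vector $v$ is the least $j$ with $z_j(v)\ne0$. For a subspace $A$, denote by $\ord A=\{o_1<o_2<\cdots\}$ the set of orders of its nonzero vectors. The subspaces with this set of orders form a Schubert cell of codimension $\sum_i(o_i-i)$. Let $\Omega\subseteq\Gr(r,W)$ be the Schubert variety defined by $o_i\ge2i-1$ for all $i$. Its class is indexed by the staircase $\de_r$.

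For a $d$-subset $K\subseteq[r]$, let $Y_K$ be the closure of the set of triples $T\in\cP_0$ with
\[
\ord A_1=\ord A_2=\{1,3,\dots,2r-1\},\qquad \ord(A_1\cap A_2)=\{2k-1:\ k\in[r]\setminus K\}.
\]

\begin{example}
Let $r=2$ and $\ell=3$, so that $m=2$. Then $Y_{\{1\}}$ consists of the triples in which $A_1$ and $A_2$ share a nonzero vector with $z_1=z_2=0$. The variety $Y_{\{2\}}$ consists of the triples in which $z_1$ and $z_2$ are linearly dependent on $L$.
\end{example}

Let $s\in\CC^r$ have support $K$. Denote by $T_K(s)\in Y_K\cap\cP_0$ the triple with
\[
A_1=\spn\{w_{2k-1}: k\in[r]\},\qquad A_2=\spn\{w_{2k-1}+s_kw_{2k}: k\in[r]\}.
\]
Let $U\subset\GL(W)$ be the group of lower unitriangular matrices. It preserves orders.

\begin{lemma}\label{l:Y}
Each $Y_K$ is irreducible of codimension $m$ in $\cP$, and the triples $u\,T_K(s)$ with $u\in U$ fill a dense open subset of $Y_K$. Every other irreducible component of the set $\{T\in\cP: A_1,A_2\in\Omega\}$ has codimension greater than $m$.
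\end{lemma}

\begin{proof}
Cut the latter set into pieces by fixing $j$ with $T\in\cP_j$, and fixing the sets $O_1=\ord A_1$, $O_2=\ord A_2$ and $O=\ord A$, where $A=A_1\cap A_2$. For $o\in O_i$, let $\rho_i(o)$ be the number of elements of $O_i$ that are at most $o$. Define $\rho(o)$ for $o\in O$ in the same way. First choose $A$, then the spaces $A_i/A$ in $W/A$, and finally $L$. This shows that a nonempty piece is irreducible, and that its codimension in $\cP_j$ is
\[
\sum_{o\in O}\bigl(o-\rho(o)\bigr)\,+\,\sum_{i=1,2}\ \sum_{o\in O_i\setminus O}\bigl(o-\rho_i(o)\bigr).
\]
We have $o\ge2\rho_i(o)-1$ for $o\in O_i$. Thus $o-\rho_i(o)\ge\rho_i(o)-1$, and for $o\in O$ we get
\[
o-\rho(o)\ \ge\ \bigl(\rho_1(o)-1\bigr)+\bigl(\rho_2(o)-1\bigr)-\bigl(\rho(o)-1\bigr).
\]
Summing up, the codimension in $\cP_j$ is at least $2\binom r2-\binom{e+j}2$, with equality if and only if $O_1=O_2=\{1,3,\dots,2r-1\}$. The codimension in $\cP$ is therefore at least $m+\binom{j+1}2$, and it equals $m$ exactly for the pieces that define the $Y_K$.

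For $T$ in such a piece, choose $v_k\in A_1$ and $v_k'\in A_2$ of order $2k-1$ with leading coefficient $1$, so that $v_k=v_k'$ for $k\notin K$. The numbers $s_k:=z_{2k}(v_k'-v_k)$ do not depend on these choices. On a nonempty open subset, $s_k\neq0$ for all $k\in K$. There we have $T=u\,T_K(s)$, where $u\in U$ sends $w_{2k-1}$ to $v_k$ for $k\in[r]$, sends $w_{2k}$ to $(v'_k-v_k)/s_k$ for $k\in K$, and fixes the other basis vectors.
\end{proof}

We can now define the integers in Theorem~\ref{t:split}:
\begin{equation}\label{e:gK}
g_K\,:=\,\cnt{Y_K}.
\end{equation}

\begin{proposition}\label{p:g}
We have $\cnt{\cZ_\om}=\sum_K g_K$.
\end{proposition}

\begin{proof}
The sets $\cZ_\om$ for different symplectic forms are translates of each other. Take
\[
\om_t=\sum_{k=1}^{n/2}t^k\,z_{2k-1}\wedge z_{2k}\,,
\]
and let $\cZ_0$ be the limit of $\cZ_{\om_t}$. It suffices to show that the cycle of $\cZ_0$ is $\sum_K[Y_K]$.

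Consider the chart of $\Gr(r,W)$ where $A$ has a basis $v_1,\dots,v_r$ such that the matrix $\bigl(z_{2k-1}(v_l)\bigr)_{k,l\in[r]}$ is the identity. Let $f_{kl}=z_{2k}(v_l)$. For $k<l\le r$, we have
\begin{equation}\label{e:local}
t^{-k}\,\om_t(v_k,v_l)\ \equiv\ f_{kl}\pmod t,
\end{equation}
as polynomials in $t$ and the coordinates of the chart. The coordinate subspace where $f_{kl}=0$ for all $k<l$ is the open cell of $\Omega$. By the implicit function theorem, the limit of the isotropic Grassmannians $\{A:\om_t(A,A)=0\}$ contains $\Omega$. On the other hand, the class of an isotropic Grassmannian is the top Chern class of $\wedge^2\mathcal S^*$, where $\mathcal S$ is the tautological bundle. By \eqref{e:stair}, this is the class of $\Omega$. Hence the limit has no other components.

It follows that $A_1,A_2\in\Omega$ at every point of $\cZ_0$. Since $\cZ_0$ has pure codimension $m$, Lemma~\ref{l:Y} shows that each of its components is one of the $Y_K$.

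It remains to find the multiplicities. Fix $T=T_K(s)$. This triple lies in $\cZ_{\om_t}$ for all $t$, and so it lies in $\cZ_0$. By \eqref{e:local}, the functions $f_{kl}(A_1)$ and $f_{kl}(A_2)$ with $k<l$ vanish on the scheme $\cZ_0$ near $T$. Their derivatives at $T$ along $\xi\in\mathfrak{gl}(W)$ are
\[
z_{2k}\bigl(\xi w_{2l-1}\bigr)\qquad\text{and}\qquad (z_{2k}-s_kz_{2k-1})\bigl(\xi(w_{2l-1}+s_lw_{2l})\bigr).
\]
Different pairs $(k,l)$ involve different $2\times2$ blocks of $\xi$. For a fixed pair, the two linear forms are independent unless $k,l\notin K$. The differentials thus have rank $2\binom r2-\binom e2=m$. All these functions vanish on $Y_K$, which has codimension $m$. Therefore, near $T$ their zero scheme is smooth and equal to $Y_K$. The subscheme $\cZ_0$ passes through $T$ and has the same dimension, so it also equals $Y_K$ near $T$. Thus every $Y_K$ occurs with multiplicity one.
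\end{proof}

\subsection{Degenerating the bilinear form}\label{ss:bilin}
The construction of $Y_K$ and $T_K(s)$ does not use the parity of $n$. Apply it to the hyperplane $H=\spn\{w_2,\dots,w_n\}$, with this ordered basis, and denote the results by $Y_K^+$ and $T_K^+(s)$. In other words, all indices are increased by one. The variety $Y_K^+$ has codimension $m+\ell$ in $\cP$.

\begin{lemma}\label{l:shift}
We have $\cnt{Y_K^+}^+=g_K$.
\end{lemma}

\begin{proof}
Write $g_K(n)$ to show the dependence on $\dim W$. A general flag $F$ induces the general flag $(F_{j+1}\cap H)_j$ in any fixed hyperplane $H$. Passing to the induced flag lowers the jumps of a subspace of $H$ by one. Hence $\cnt{Y_K^+}^+=g_K(n-1)$.

Every triple counted by $g_K(n)$ lies in the hyperplane $H'$ of the third flag, because $\la_1<n$. As $H'$ is general, $z_1,\dots,z_{n-1}$ are coordinates on $H'$, and they define the same orders as before. The jump sets in $H'$ are $n-1-a$, $n-1-b$ and $\la$. Hence $g_K(n)=g_K(n-1)$.
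\end{proof}

\begin{proposition}\label{p:c}
We have $\ccnt{\cX_\om}\ge\sum_{J\preccurlyeq K}g_J\,g_K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:dim}, we can replace $\om$ by
\[
\vp_t(v,v')=\sum_{j=1}^n t^j\,z_j(v)\,z_j(v').
\]
Let $\cX_0$ be the limit of $\cX_{\vp_t}$. We claim that $\cX_0$ contains $Y_K\times Y_J^+$ whenever $J\preccurlyeq K$. These products are distinct irreducible varieties of the same dimension as $\cX_0$. The proposition thus follows from the claim, \S\ref{ss:limits} and Lemma~\ref{l:shift}.

First, the set $\cX_0$ is invariant under $U\times U$. Indeed, let $D_t=\mathrm{diag}(t,t^2,\dots,t^n)$. For $u\in U$, put $u_t=D_t^{-1}(u^{-1})^{\mathsf T}D_t$. The pairs $(u,u_t)$ and $(u_t,u)$ preserve $\vp_t$, and $u_t$ tends to the identity as $t\to0$. By Lemma~\ref{l:Y}, it is now enough to show that $\bigl(T_K(s),T_J^+(s')\bigr)\in\cX_0$ for all $s$ and $s'$ with supports $K$ and $J$.

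Let $M$ be the $(r+1)\times r$ matrix whose only nonzero entries are
\[
M_{kk}=s_k\quad(k\in K)\qquad\text{and}\qquad M_{j+1,\,j}=-t\,s'_j\quad(j\in J).
\]
Since $k_i-j_i\in\{0,1\}$, the positions $(k_i,k_i)$ and $(j_i+1,j_i)$ share a row or a column. Therefore, $M$ has rank at most $d$. With $k$ and $l$ ranging over $[r]$, define
\begin{align*}
A_1&=\spn\{w_{2k-1}\}, & A_2&=\spn\Bigl\{w_{2k-1}+\sum_{i=1}^{r}M_{ki}\,w_{2i}\Bigr\},\\
A_1'&=\spn\{w_{2l}\}, & A_2'&=\spn\Bigl\{w_{2l}-\sum_{i=1}^{r+1}t^{2l-2i+1}M_{il}\,w_{2i-1}\Bigr\}.
\end{align*}
Clearly, $\vp_t(A_1,A_1')=0$. The pairing of the $k$-th generator of $A_2$ with the $l$-th generator of $A_2'$ is $t^{2l}M_{kl}-t^{2k-1}t^{2l-2k+1}M_{kl}=0$.

As $t\to0$, the generators of $A_2$ tend to $w_{2k-1}+s_kw_{2k}$, and those of $A_2'$ tend to $w_{2l}+s'_lw_{2l+1}$. By the bound on the rank of $M$, the spaces $L=A_1+A_2$ and $L'=A_1'+A_2'$ have dimension at most $r+d=\ell$. In the limit, both sums have dimension exactly $\ell$, so the same is true for small $t\neq0$. We obtain points of $\cX_{\vp_t}$ which converge to $\bigl(T_K(s),T_J^+(s')\bigr)$, as desired.
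\end{proof}

\subsection{Proofs of Theorems~\ref{t:split}, \ref{t:general} and~\ref{t:exact}(a)}
Theorem~\ref{t:split} is the combination of Propositions~\ref{p:reduce}, \ref{p:g} and~\ref{p:c}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Keep only the terms with $J=K$ in Theorem~\ref{t:split}. By the Cauchy--Schwarz inequality,
\[
g_{\la\mu}^2\ \le\ \binom rd\sum_Kg_K^2\ \le\ \binom rd\,c^{\dbl}_{\mu\mu'}\,.
\]
Now let $\ell=2r-1$, so $d=r-1$. Write $h_i=g_K$ for $K=[r]\setminus\{i\}$. We have $[r]\setminus\{j\}\preccurlyeq[r]\setminus\{i\}$ for all $i\le j$. Hence
\[
c^{\dbl}_{\mu\mu'}\ \ge\ \sum_{i\le j}h_ih_j\ =\ \frac12\Bigl(g_{\la\mu}^2+\sum_ih_i^2\Bigr)\ \ge\ \frac{r+1}{2r}\,g_{\la\mu}^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}(a)]
We may assume that $r\le\ell\le2r$. Suppose that $g_K>0$. By Lemma~\ref{l:Y} and \S\ref{ss:limits}, some triple counted by $g_K$ has the form $u\,T_K(s)$. For this triple,
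\[
\ord L\,=\,\{1,3,\dots,2r-1\}\cup\{2k:k\in K\}.
\]
The jump set $\la$ of $L$ contains $[2d]$. Thus $L$ contains the $2d$-dimensional member of a general flag, whose set of orders is $[2d]$. This forces $K=[d]$. We conclude that $g_{\la\mu}=g_{[d]}$, and Theorem~\ref{t:split} gives $c^{\dbl}_{\mu\mu'}\ge g_{[d]}^2$.
\end{proof}

\section{Asymptotic applications}\label{s:asy}

\subsection{Proof of Corollary~\ref{c:almost}}
By Theorem~\ref{t:exact}(a), a pair that violates \eqref{e:conj} has $r\le\ell-1$. There are $O(N^{\ell-1})$ choices for $\la$, and $O(N^{2\ell-3})$ choices for the Frobenius coordinates of such a $\mu$. This gives $O(N^{3\ell-4})$ pairs. It remains to find a number of pairs of order $N^{3\ell-2}$ with $g_{\la\mu}>0$.

Let $r=\ell$. Then $Y_\varnothing=\{(L,L,L):L\in\Omega\}$, and Propositions~\ref{p:reduce} and~\ref{p:g} give
\begin{equation}\label{e:short}
g_{\la\mu}\,=\,[s_{\la-1-\de_\ell}]\ \ s_{a-\de_\ell}\,s_{b-\de_\ell}\,s_{\de_\ell}\,.
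\end{equation}
Let $\alpha,\beta,\gamma$ have at most $\ell$ parts and satisfy $c^\gamma_{\alpha\beta}>0$. Since $s_{\gamma+\de_\ell}$ occurs in $s_\gamma s_{\de_\ell}$, we get $g_{\la\mu}>0$ for $\la=\gamma+2\de_\ell+1$ and $\mu=(\alpha+\de_\ell\,|\,\beta+\de_\ell)$. Here $N=|\gamma|+\ell^2$.

The triples $(\alpha,\beta,\gamma)$ as above form a semigroup \cite{Zel}. It contains the $3\ell-1$ linearly independent elements
\[
(1^i,\varnothing,1^i),\quad(\varnothing,1^i,1^i)\quad(1\le i\le\ell),\qquad (1,1^i,1^{i+1})\quad(1\le i<\ell).
\]
One of these has $|\gamma|=1$. Hence the number of their nonnegative integer combinations with $|\gamma|=N-\ell^2$ is of order $N^{3\ell-2}$. \qed

\subsection{Proof of Corollary~\ref{c:largest}}\label{ss:largest}
Let $f^\mu$ and $t^\la$ be the numbers of standard Young tableaux of shape $\mu$ and of shifted shape $\la$. Recall from \cite{Mac,Ste} that
\[
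\sum_\mu (f^\mu)^2=N!\,,\qquad \sum_\la 2^{N-\ell}(t^\la)^2=N!\,,\qquad \sum_\mu g_{\la\mu}f^\mu=2^{N-\ell}\,t^\la .
\]
The last identity compares the coefficients of $x_1\cdots x_N$ in the definition of $g_{\la\mu}$. Each sum has at most $p(N)=2^{O(\sqrt N)}$ terms. Choose $\la$ with $2^{N-\ell}(t^\la)^2\ge N!/p(N)$. Since $f^\mu\le\sqrt{N!}$ and $\ell\le\sqrt{2N}$, some $\mu$ satisfies
\[
g_{\la\mu}\ \ge\ 2^{(N-\ell)/2}\,p(N)^{-3/2}\ =\ 2^{N/2-O(\sqrt N)}.
\]
The lower bound now follows from Theorem~\ref{t:general}.

For the upper bound, let $c=c^\nu_{\mu\mu'}$. Restriction and induction of characters of symmetric groups give $c\,f^\mu f^{\mu'}\le f^\nu$ and $c\,f^\nu\le\binom{2N}Nf^\mu f^{\mu'}$. Thus $c^2\le\binom{2N}{N}\le4^N$, cf.~\cite{PPY}. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
The exponent $2$ in Theorem~\ref{t:general} cannot be increased, as shown by the pairs in \S\ref{ss:largest}. Inequality \eqref{e:conj} can also be an equality with $g_{\la\mu}>1$. For $\la=(4,2)$ and $\mu=(3,2,1)$, we have $g_{\la\mu}=2$ and $c^{5421}_{321,\,321}=4$.

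\subsection{}
By Theorem~\ref{t:exact}, a counterexample to Conjecture~\ref{conj} must have $r<\ell<2r$ and $\mu\supseteq(\ell+1,\ell,\dots,1)$. The first open case is $r=2$ and $\ell=3$. Here Theorem~\ref{t:split} accounts for three of the four terms of $(g_{\{1\}}+g_{\{2\}})^2$.

There is a reason why the fourth term is missing. Our gluing arguments never use the fact that the two halves carry the same Schubert conditions, and without this fact the inequality is false. For example, $g_{532,\,442}=g_{321,\,321}=1$, where $442=(3,2\,|\,2,1)$ and $321=(2,0\,|\,2,0)$. Take the arms from the first pair and the legs from the second. The resulting LR coefficient is
\[
c^{(5,3,2\,|\,2,1,0)}_{(3,2\,|\,2,0),\ (2,1\,|\,2,0)}\,=\,c^{655}_{441,\,331}\,=\,0 .
\]
It would be interesting to know whether the other components of $\cX_0$ always make up for the missing terms when the two sets of conditions agree.

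\subsection{}
Two natural extensions of Conjecture~\ref{conj} fail. For the skew shape $(2,1)/(1)$, we have $\langle P_2,s_1^2\rangle=2$, while $\langle s_{31},s_1^4\rangle=3$. For general shifted LR coefficients, $P_{31}$ occurs in $P_2^2$ with coefficient $2$, while the doubled coefficient is $c^{431}_{31,\,31}=2$.

\subsection{}
Formulas \eqref{e:long} and \eqref{e:short} express $g_{\la\mu}$ through ordinary LR coefficients and staircases, with no marked entries and no signs. They apply when $\la$ has the largest or the smallest number of parts allowed by $\mu$. For combinatorial rules that cover all $g_{\la\mu}$, see Stembridge \cite{Ste}, Nguyen \cite{Ngu}, and Halacheva, Knutson and Zinn-Justin \cite{HKZ}. The last of these rules counts puzzles with a mirror symmetry.

Computing the class of a subvariety by degenerating it to a union of Borel orbit closures is a standard technique, see Brion \cite{Bri} and Vakil \cite{Vak}. What keeps the factor in \eqref{e:general} small is that we apply it to $\cP$, where the number of components does not depend on $n$.

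\subsection{}
Our proof of Theorem~\ref{t:split} is not bijective. It would be interesting to find a statistic on Stembridge's marked tableaux whose distribution is given by the numbers $g_K$, together with an explicit injection that proves the inequality.

\end{document}
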